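\documentclass{amsart}
\usepackage{hyperref}
\usepackage{amssymb}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\sgn}{sgn}

\title[Trace identities and secant ideals]{Trace identities of diagonal matrices and determinantal ideals of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berele and Catoiu asked whether the absolute trace identities of diagonal $r\times r$ matrices all follow from commutativity and one determinantal identity. We prove that they do for $r\leq 4$ and that they do not for any $r\geq 9$. As a consequence, catalecticant minors generate the ideal of the $r$-th secant variety of a high Veronese re-embedding of any smooth projective variety if $r\leq 4$, and fail to do so if $r\geq 9$ and the dimension is at least five.
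\end{abstract}

\maketitle

\section{Introduction}

An \textit{absolute trace identity} of the algebra $D_r$ of diagonal $r\times r$ matrices is a trace identity that holds whichever linear form on $D_r$ is used as the trace. Since $D_r$ is commutative, every linear form qualifies. The pure identities, in which all variables stand inside traces, are thus the polynomial relations among the weighted power sums
\[
\Tr(u)=t_1u(z_1)+\dots+t_ru(z_r).
\]
Here $u$ runs over the monomials in commuting variables $x_1,x_2,\dots$, and the weights $t_p$ and points $z_p$ are arbitrary. These relations form an ideal $I_r$. Because $D_r$ has dimension $r$, this ideal contains the determinants
\[
\det\big(\Tr(u_iv_j)\big)_{0\leq i,j\leq r}.
\]
Let $J_r$ be the ideal they generate, that is, the ideal of $(r+1)\times(r+1)$-minors of the infinite moment matrix.

Berele and Catoiu proved that the identities in one variable lie in $J_r$, and asked whether $I_r=J_r$; see \cite[Section 4]{AIMP} for an account of their work. Argenti, Ioppolo, Marchesi and Pascucci \cite{AIMP} recently confirmed this for $r=1,2$, using Raicu's theorem on secant line varieties \cite{Ra}, and left $r\geq3$ open. We show that the answer remains positive for two more values of $r$ but is negative in general.

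\begin{theorem}[cf.\ \cite{AIMP}, Question 11]\label{thm:main}
Over a field of characteristic zero the following hold.
\begin{itemize}
\item[(a)] If $r\leq 4$, then $I_r=J_r$.
\item[(b)] If $r\geq 9$, then $I_r\neq J_r$. More precisely, $I_r\setminus J_r$ contains an identity in five variables that has degree $r+1$ in the traces.
\end{itemize}
\end{theorem}

The same ideals govern a problem in projective geometry. Let $X$ be a smooth projective variety embedded by a line bundle $L_1\otimes L_2$, and let $\sigma_r(X,L_1\otimes L_2)$ be the closure of the union of the spans of $r$ points of $X$. The multiplication table of $H^0(L_1)$ and $H^0(L_2)$ is a matrix $\Omega(L_1,L_2)$ of linear forms, called a catalecticant, whose $(r+1)\times(r+1)$-minors vanish on this secant variety. Eisenbud, Koh and Stillman \cite{EKS} for curves, and Sidman and Smith \cite{SS} in general, conjectured that these minors generate its ideal once the bundles are sufficiently ample. Agostini and Park \cite{AP} proved this when $\dim X\leq 2$ or $r\leq 2$. Buczy\'nska and Buczy\'nski \cite{BB} found that the minors can fail even to give the right zero set, because of non-smoothable Gorenstein schemes. That obstruction is absent for $r\leq 13$ by \cite{CJN}. We deduce the following from Theorem~\ref{thm:main} and its proof.

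\begin{theorem}\label{thm:secant}
Let $X$ be a smooth projective variety of positive dimension over an algebraically closed field of characteristic zero, and let $L$ be very ample.
\begin{itemize}
\item[(a)] If $r\leq 4$, then for all sufficiently large $a$ and $b$ the ideal of $\sigma_r(X,L^{a+b})$ is generated by the $(r+1)\times(r+1)$-minors of $\Omega(L^a,L^b)$.
\item[(b)] If $r\geq 9$ and $\dim X\geq 5$, then for all sufficiently large $d$ the variety $\sigma_r(X,L^d)$ has an equation of degree $r+1$ outside the span of the $(r+1)\times(r+1)$-minors of all the matrices $\Omega(L_1,L_2)$ with $L_1\otimes L_2=L^d$.
\end{itemize}
\end{theorem}

Section~\ref{section:definitions} fixes notation and translates trace polynomials into symmetric functions. In Section~\ref{section:generators} we derive Theorem~\ref{thm:main}(a) from a criterion involving the scheme of commutative algebras of dimension $r$. In Section~\ref{section:counterexample} we construct the identities of Theorem~\ref{thm:main}(b), and in Section~\ref{section:secant} we prove Theorem~\ref{thm:secant}. We do not decide the four cases $5\leq r\leq 8$; they are discussed in Section~\ref{section:open}.

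\section{Definitions}\label{section:definitions}

Both ideals are defined over $\mathbb{Q}$, so we may work over an algebraically closed field $k$ of characteristic zero. Put $A=k[x_1,x_2,\dots]$ and let $S=\bigoplus_m S_m$ be the symmetric algebra of the vector space $A$. We write $\Tr(u)$ for $u\in A$ regarded as an element of $S_1$. As in \cite{AIMP}, the element $\Tr(1)$ is one of the variables of $S$. A \textit{point} $z_p$ has coordinates $z_{p1},z_{p2},\dots$, and $I_r$ is the kernel of the homomorphism
\[
S\to k[t_1,\dots,t_r,z_1,\dots,z_r],\qquad \Tr(u)\mapsto \sum_{p=1}^r t_pu(z_p).
\]
For $u,v\in A^n$ we set
\[
\Delta(u;v)=\det\big(\Tr(u_iv_j)\big)\in S_n\qquad\text{and}\qquad [u]=\det\big(u_i(z_p)\big)_{1\leq i,p\leq n}.
\]
The ideal $J_r$ is generated by the $\Delta(u;v)$ with $n=r+1$. Both ideals are graded, and
\[
J_r\subseteq I_r\subseteq I_{r-1},\qquad J_r\subseteq J_{r-1},\qquad I_0=J_0=\bigoplus_{m>0}S_m.
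\]
The map $u_1\wedge\dots\wedge u_n\mapsto[u]$ identifies $\bigwedge^nA$ with the alternating polynomials in $n$ points. We can therefore define $\Delta(\alpha;\beta)$ for any two such polynomials, bilinearly, by $\Delta([u];[v])=\Delta(u;v)$.

Similarly, we identify $S_m$ with the symmetric polynomials in $m$ points by
\[
\Tr(w_1)\cdots\Tr(w_m)\ \longleftrightarrow\ \frac1{m!}\sum_{\sigma\in\Sg_m}w_1(z_{\sigma(1)})\cdots w_m(z_{\sigma(m)}).
\]
To multiply in $S$, one multiplies functions of disjoint sets of points and then averages. Let $Z_{m,r}$ be the set of $m$-tuples that contain at most $r$ distinct points.

\begin{lemma}\label{lem:dictionary}
An element $F\in S_m$ lies in $I_r$ if and only if it vanishes on $Z_{m,r}$. The element $\Delta(u;v)\in S_n$ corresponds to $[u][v]/n!$.
\end{lemma}

\begin{proof}
The image of $F$ under the homomorphism above is
\[
\sum_{c\in\{1,\dots,r\}^m}t_{c_1}\cdots t_{c_m}\,F(z_{c_1},\dots,z_{c_m}).
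\]
As $F$ is symmetric, all terms with the same monomial in $t$ are equal. This gives the first claim. For the second, expand both determinants in $[u][v]$.
\end{proof}

\section{Generators of the Ideal of Identities}\label{section:generators}

Throughout this section $r\geq1$ is fixed and $E=k^r$. Let $\B_r$ be the closed subscheme of pairs $(\mu,e)\in\Hom(E\otimes E,E)\times E$ defined by the entries of the three tensors
\begin{equation}\label{eq:axioms}
\mu(e,a)-a,\qquad \mu(a,b)-\mu(b,a),\qquad \mu(\mu(a,b),c)-\mu(a,\mu(b,c)).
\end{equation}
This is Poonen's moduli space of commutative algebras with a basis \cite{Po}. The only geometric input we need is the following known fact.

\begin{prop}[\cite{Fo}, \cite{Ka}]\label{prop:integral}
For $r\leq4$ the scheme $\B_r$ is reduced and irreducible.
\end{prop}

\begin{proof}
A change of basis shows that $(\mu,e)\mapsto e$ is a Zariski locally trivial fibration $\B_r\to E\setminus\{0\}$. Its fibre parametrizes algebras with a basis whose first element is $1$. Hence the fibre is the open subscheme of $\Hilb^r(\mathbb{A}^{r-1})$ on which $1,x_1,\dots,x_{r-1}$ is a basis of the quotient. For $r\leq 3$ it is smooth and irreducible \cite{Fo}. For $r=4$ it is isomorphic to the product of $\mathbb{A}^3$ with the affine cone over the Pl\"ucker embedding of $\mathrm{Gr}(2,6)$; see \cite{Ka} or \cite[Chapter 18]{MS}.
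\end{proof}

We will write an identity, evaluated on $\B_r$, as a product of two semi-invariants of $\GL(E)$. One of the factors has to vanish, and the two fundamental theorems of invariant theory list all possible reasons for that. This use of the fundamental theorems goes back to the work of Procesi \cite{Pr} and Razmyslov \cite{Rz} on full matrix algebras. We need them in the form of Schur--Weyl duality \cite[Chapter 9]{GW}: the $\GL(E)$-equivariant maps between tensor powers of $E$ are spanned by permutations of the factors, and the kernel of $k[\Sg_n]\to\mathrm{End}(E^{\otimes n})$ is the sum of the isotypic components whose partitions have more than $r$ rows.

\subsection{Semi-invariants and diagrams}

Fix $N$, and let $P$ be the ring of polynomial functions of
\[
(\mu,e,x_1,\dots,x_N,\phi)\in\Hom(E\otimes E,E)\times E\times E^N\times E^*.
\]
Let $\mathfrak{q}\subseteq P$ be the ideal generated by the entries of \eqref{eq:axioms}. We say that $G\in P$ has \textit{weight two} if $G(g\cdot y)=\det(g)^2G(y)$ for all $g\in\GL(E)$.

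A \textit{diagram} $D$ consists of finitely many nodes and a bijection from the set of all their outputs to the set of all their inputs. We call the pairs in this bijection \textit{wires}. The nodes are of the following kinds:
\begin{itemize}
\item nodes $e,x_1,\dots,x_N$, with one output and no input;
\item nodes $\mu$, with one output and two ordered inputs;
\item nodes $\phi$, with one input and no output;
\item exactly two nodes $\varepsilon_1,\varepsilon_2$, each with $r$ ordered inputs and no output.
\end{itemize}
Put the determinant $E^{\otimes r}\to k$ at $\varepsilon_1$ and $\varepsilon_2$, put the tensor of the same name at every other node, and contract along the wires. The result is a polynomial $\langle D\rangle\in P$ of weight two.

No node has more than one output, so there is only one way to follow the wires from a given node. This path either stops at an input of $\varepsilon_1$, of $\varepsilon_2$ or of a node $\phi$, or it enters a cycle of nodes $\mu$. We say that the node \textit{drains} into that input or cycle. To each such input or cycle we attach the product of the variables at all nodes $x_i$ that drain into it, the empty product being $1$. This gives monomials $u=(u_1,\dots,u_r)$ at $\varepsilon_1$, monomials $v=(v_1,\dots,v_r)$ at $\varepsilon_2$, monomials $w_1,\dots,w_j$ at the nodes $\phi$, and monomials $c_1,\dots,c_l$ at the cycles. With $\pi(c)=c(z_1)+\dots+c(z_r)$ we define
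\[
\Phi(D)=\Delta\big([u];\,[v]\,\pi(c_1)\cdots\pi(c_l)\big)\,\Tr(w_1)\cdots\Tr(w_j)\in S.
\]
This makes sense because $[v]\,\pi(c_1)\cdots\pi(c_l)$ is alternating. We extend $\langle\,\cdot\,\rangle$ and $\Phi$ linearly to combinations of diagrams.

Permutations of the inputs act on the diagrams with a given set of nodes. For a set $T$ of inputs put $\mathrm{alt}_T=\sum_{\sigma\in\Sg_T}\sgn(\sigma)\sigma$. We denote the set of inputs of $\varepsilon_1$ by $K$.

\begin{lemma}\label{lem:exchange}
Let $D$ be a diagram and let $s\notin K$ be an input. Then $\Phi(\mathrm{alt}_{K\cup\{s\}}D)\in J_r$.
\end{lemma}

\begin{proof}
Cut the $r+1$ wires that end in $K\cup\{s\}$. The terms of $\mathrm{alt}_{K\cup\{s\}}D$ are the ways of reconnecting them. Starting from $s$, follow the wires that have not been cut.

Suppose first that this path reaches a node $\phi$. Then it meets none of the $r+1$ loose outputs. These outputs are therefore the roots of trees that do not contain $s$; let $u_0,\dots,u_r$ be their monomials. Let $h$ be the product of the variables that drain into this node $\phi$ along uncut wires. The monomials at $\varepsilon_2$, at the cycles and at the other nodes $\phi$ are the same in every term. Hence $\Phi(\mathrm{alt}_{K\cup\{s\}}D)$ is a multiple of
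\[
\sum_{i=0}^r(-1)^i\Tr(hu_i)\,\Delta\big([u_0,\dots,\widehat{u_i},\dots,u_r];\beta\big)
\]
for one alternating polynomial $\beta$. If $\beta=[v']$, this sum is the Laplace expansion of $\Delta(u_0,\dots,u_r;h,v'_1,\dots,v'_r)$. By linearity it lies in $J_r$ for every $\beta$.

Suppose now that the path reaches no node $\phi$. Then in no term does a path to a node $\phi$ use a reconnected wire, since the last such wire would have to end at $s$. So the connected components containing the nodes $\phi$ are the same in all terms, and they contribute a common factor. After removing them we may assume that there is no node $\phi$. Evaluate on the algebra $E=D_r$ at $x_i=(z_{1i},\dots,z_{ri})$. A tree evaluates to its monomial, and a cycle with monomial $c$ evaluates to the trace of multiplication by $c$, which is $\pi(c)$. Thus for each term $D'$ the value of $\langle D'\rangle$ is $[u][v]\,\pi(c_1)\cdots\pi(c_l)$, and this equals $r!\,\Phi(D')$ by Lemma~\ref{lem:dictionary}. But $\langle\mathrm{alt}_{K\cup\{s\}}D\rangle=0$, because $\bigwedge^{r+1}E=0$. Therefore $\Phi(\mathrm{alt}_{K\cup\{s\}}D)=0$.
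\end{proof}

The next lemma says that, in the presence of a determinant, these special alternations account for all relations coming from $\dim E=r$.

\begin{lemma}\label{lem:rows}
Let $K\subseteq M$ be finite sets with $|K|=r$. Let $W$ be a representation of $\Sg_M$ whose irreducible constituents all have more than $r$ rows. If $\omega\in W$ is alternating under $\Sg_K$, then $\omega\in\sum_{s\in M\setminus K}\mathrm{alt}_{K\cup\{s\}}W$.
\end{lemma}

\begin{proof}
Consider the operator
\[
\Theta=\sum_{s\in M\setminus K}\Big(1-\sum_{i\in K}(i\ s)\Big)=|M|-r-C_M+C_K+C_{M\setminus K},
\]
where $C_T$ is the sum of the transpositions in $\Sg_T$. It preserves the space $W'$ of $\Sg_K$-alternating vectors, and on $W'$ it agrees with $\frac1{r!}\sum_s\mathrm{alt}_{K\cup\{s\}}$. So it is enough to show that $\Theta$ is invertible on $W'$.

We may assume that $W$ is irreducible, with partition $\lambda$. By Pieri's rule, $W'$ is the sum of the irreducible representations $\nu$ of $\Sg_{M\setminus K}$ such that $\lambda/\nu$ has one box in each of $r$ distinct rows $i_1<\dots<i_r$. The sum of all transpositions acts on an irreducible representation by the sum of the contents of its boxes. Hence $\Theta$ acts on the summand $\nu$ by
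\[
|\lambda|-r-\sum_{j=1}^r(\lambda_{i_j}-i_j)+\sum_{j=1}^r(1-j)=\Big(|\lambda|-\sum_{j=1}^r\lambda_{i_j}\Big)+\sum_{j=1}^r(i_j-j).
\]
The last sum is nonnegative. The bracket before it is positive, as $\lambda$ has more than $r$ rows.
\end{proof}

\subsection{The ideal $I_r$}

We now show that $\Phi$ sends relations among semi-invariants into $J_r$, first in $P$ and then in $P/\mathfrak{q}$.

\begin{lemma}\label{lem:free}
If $\omega$ is a linear combination of diagrams with $\langle\omega\rangle=0$, then $\Phi(\omega)\in J_r$.
\end{lemma}

\begin{proof}
The multidegree of $\langle D\rangle$ records the number of nodes of each kind. So we may assume that all diagrams in $\omega$ have the same nodes, with output set $O$ and input set $M$. Neither $\langle\,\cdot\,\rangle$ nor $\Phi$ changes if we permute nodes that carry the same label $e$, $x_i$, $\mu$ or $\phi$. Neither changes if we permute the inputs of $\varepsilon_1$, or those of $\varepsilon_2$, and multiply by the sign. After averaging, $\omega$ is invariant under all these operations.

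Now put an independent tensor at every node other than $\varepsilon_1,\varepsilon_2$. Contracting along $\omega$ gives the full polarization of $\langle\omega\rangle$, which is zero. Thus the map $E^{\otimes O}\to E^{\otimes M}$ defined by $\omega$ becomes zero after composition with the two determinants. Its image is alternating in the inputs of $\varepsilon_1$ and in those of $\varepsilon_2$, so the map itself is zero. By Schur--Weyl duality, $\omega$ lies in an $\Sg_M$-module whose constituents have more than $r$ rows. Lemma~\ref{lem:rows} and Lemma~\ref{lem:exchange} finish the proof.
\end{proof}

\begin{prop}\label{prop:relations}
If $\omega$ is a linear combination of diagrams with $\langle\omega\rangle\in\mathfrak{q}$, then $\Phi(\omega)\in J_r$.
\end{prop}

\begin{proof}
Adjoin to $P$ the entries of three new tensors $\theta_i\in\Hom(E^{\otimes i},E)$, $i=1,2,3$. Substituting the tensors \eqref{eq:axioms} for them maps the polynomials of degree one in the new variables equivariantly onto $\mathfrak{q}$. By complete reducibility, $\langle\omega\rangle$ has a preimage of weight two. By Schur--Weyl duality, this preimage is a combination of contractions of diagrams that contain exactly one extra node $\theta_i$, with $i$ inputs and one output.

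The substitution turns each such contraction into $\langle D'-D''\rangle$, where $D'$ and $D''$ arise by replacing $\theta_i$ with the two terms of the corresponding tensor in \eqref{eq:axioms}. Both terms are trees leading from the inputs of $\theta_i$ to its output, and they contain no node $x_j$. So $D'$ and $D''$ have the same monomials at all inputs and cycles, and $\Phi(D'-D'')=0$.

There is one exception, namely when the output of $\theta_1$ is wired to its own input. Then we get $\langle D'-rD''\rangle$, where $D'$ is $D''$ together with one more cycle, with monomial $1$. Since $\pi(1)=r$, again $\Phi(D'-rD'')=0$.

We have found a combination $\omega'$ of diagrams with $\langle\omega'\rangle=\langle\omega\rangle$ and $\Phi(\omega')=0$. Now apply Lemma~\ref{lem:free} to $\omega-\omega'$.
\end{proof}

This leads to the criterion announced in the introduction.

\begin{theorem}\label{thm:criterion}
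If $\B_r$ is reduced and irreducible, then $I_r\cap J_{r-1}=J_r$.
\end{theorem}

\begin{proof}
Take $F\in I_r\cap J_{r-1}$. It is a linear combination of products
\[
\Delta(u;v)\Tr(w_1)\cdots\Tr(w_j),
\]
where $u$ and $v$ are $r$-tuples and all the $u_i,v_i,w_i$ are monomials in $x_1,\dots,x_N$ for some $N$. Represent each monomial by a tree, using a node $e$ for the monomial $1$. This gives a combination $\omega$ of diagrams without cycles such that $\Phi(\omega)=F$.

Evaluate on $E=D_r$ at $x_i=(z_{1i},\dots,z_{ri})$, with $\phi=\Tr$ the linear form with weights $t_1,\dots,t_r$. There $\Delta(u;v)$ takes the value $t_1\cdots t_r[u][v]$, so $F$ takes the value $t_1\cdots t_r\langle\omega\rangle$. As $F\in I_r$, the polynomial $\langle\omega\rangle$ vanishes for all $x_i$ and $\phi$ when $(\mu,e)$ is $D_r$. It has weight two, so the same holds on the whole $\GL(E)$-orbit of $D_r$.

This orbit is the open subset of $\B_r$ on which the usual trace form of the algebra is nondegenerate. It is dense because $\B_r$ is irreducible. Since $\B_r$ is also reduced, we get $\langle\omega\rangle\in\mathfrak{q}$. Proposition~\ref{prop:relations} now gives $F\in J_r$. The opposite inclusion is clear.
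\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We have $I_0=J_0$. If $1\leq r\leq4$ and $I_{r-1}=J_{r-1}$, then $I_r\subseteq J_{r-1}$. Hence $I_r=J_r$ by Proposition~\ref{prop:integral} and Theorem~\ref{thm:criterion}.
\end{proof}

\section{Identities That Are Not Determinantal}\label{section:counterexample}

In this section points lie in $k^5$. By Lemma~\ref{lem:dictionary}, we are looking for a symmetric polynomial in $r+1$ points that vanishes when two of them coincide, but is not a sum of products of two alternating polynomials. We will recognize it by its low order of vanishing.

\begin{lemma}\label{lem:thirteen}
Every term of a polynomial that is alternating in ten points of $k^5$ has degree at least $13$ in these points.
\end{lemma}

\begin{proof}
Each term assigns ten distinct monomials to the ten points. There is one monomial of degree zero and there are five of degree one, so the degree is at least $0+5\cdot1+4\cdot2=13$.
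\end{proof}

The polynomial in the next proposition can be read as an invariant of degree $10$ of cubic forms in six variables that vanishes on sums of nine cubes. Such an invariant appears in \cite{CHILO}. We give a construction by Gale duality, from which all the properties we need can be checked by hand.

\begin{prop}\label{prop:f}
There is a nonzero symmetric polynomial $f$ in ten points of $k^5$ that is homogeneous of degree $25$ and vanishes whenever two of the points coincide.
\end{prop}

\begin{proof}
For a $4\times10$ matrix $\Xi$ with columns $\xi_1,\dots,\xi_{10}$, let $Q(\Xi)$ be the determinant of the ten vectors $\xi_p^2\in\Sym^2k^4$. It vanishes exactly when the columns lie on a nonzero quadric. It is alternating in the columns, and $Q(g\Xi)=\det(g)^5Q(\Xi)$ for $g\in\GL_4$. By the first fundamental theorem for $\SL_4$, it is a form of degree $5$ in the maximal minors of $\Xi$.

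Let $Z$ be the $6\times 10$ matrix with columns $(1,z_p)$, and suppose that it has rank $6$. Then there is a matrix $\Xi$ whose rows form a basis of $\ker Z$ and such that
\begin{equation}\label{eq:gale}
\det\begin{pmatrix}Z\\Y\end{pmatrix}=\det(\Xi Y^{T})\qquad\text{for all $4\times10$ matrices $Y$.}
\end{equation}
Indeed, for any basis of $\ker Z$ both sides are volume forms on the quotient of $k^{10}$ by the row space of $Z$. The matrix $\Xi$ is unique up to $\SL_4$, and we put $f(z_1,\dots,z_{10})=Q(\Xi)$. By \eqref{eq:gale}, each maximal minor of $\Xi$ is, up to a fixed sign, the complementary maximal minor of $Z$. The latter is a form of degree $5$ in the coordinates $z_{pi}$. So $f$ is given by a homogeneous polynomial of degree $25$.

If we swap two points, then \eqref{eq:gale} is preserved by swapping the two corresponding columns of $\Xi$ and negating one row. This multiplies $Q$ by $(-1)(-1)^5=1$. Thus $f$ is symmetric.

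Next let $z_1=z_2$. For a general such tuple $Z$ has rank $6$, and $(1,-1,0,\dots,0)$ lies in the row space of $\Xi$. Hence a nonzero linear form vanishes on $\xi_3,\dots,\xi_{10}$. Another one vanishes on $\xi_1$ and $\xi_2$. Their product vanishes on all ten columns, so $f=0$.

Finally, let $\Xi$ have the six columns $e_i+e_j$, for $1\leq i<j\leq4$, and the four columns $-3e_i$. Their squares span $\Sym^2k^4$, so $Q(\Xi)\neq0$. Their sum is zero, so $(1,\dots,1)$ is the first vector of a basis of $\ker\Xi$. Take this basis as the rows of $Z$. After one row of $\Xi$ is rescaled, \eqref{eq:gale} holds. Therefore $f\neq0$.
\end{proof}

Since $25<2\cdot 13$, this already settles $r=9$. For larger $r$ we add points that stay away from the first ten. Let $\mathfrak{a}_n$ be the ideal generated by the alternating polynomials in $n$ points. For $n\geq10$ let $q$ be the $n$-tuple with $q_1=\dots=q_{10}=0$ and $q_p=(p,0,0,0,0)$ for $p>10$.

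\begin{prop}\label{prop:fn}
For every $n\geq10$ there is a symmetric polynomial $f_n$ in $n$ points of $k^5$ that vanishes on $Z_{n,n-1}$ and does not lie in $\mathfrak{a}_n^2$.
\end{prop}

\begin{proof}
Summing over the subsets $T\subseteq\{1,\dots,n\}$ of size ten, define
\[
f_n=\sum_{T}f\big((z_p)_{p\in T}\big)\prod_{p\notin T}\ \prod_{p'\neq p}(z_{p1}-z_{p'1})^3.
\]
This is symmetric, and each summand vanishes when two points coincide. The summand for $T=\{1,\dots,10\}$ vanishes to order exactly $25$ at $q$. Every other $T$ omits some $p\leq 10$, and then nine of the cubed factors vanish at $q$, which gives order at least $27$. So $f_n$ has order $25$ at $q$. On the other hand, every element of $\mathfrak{a}_n^2$ has order at least $26$ at $q$, by Lemma~\ref{lem:thirteen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $n=r+1\geq10$. By Lemma~\ref{lem:dictionary} we have $f_n\in I_r$. If $f_n$ were in $J_r$, it would be a linear combination of products $[u][v]$ with $u,v\in A^n$. Setting $x_i=0$ for $i>5$ would then contradict Proposition~\ref{prop:fn}.
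\end{proof}

\begin{remark}
The degree count also shows that $\Tr(1)^jf\notin J_9$ for every $j$. So the failure persists if the trace is normalized by $\Tr(1)=1$.
\end{remark}

\section{Secant Varieties}\label{section:secant}

Let $X$ and $L$ be as in Theorem~\ref{thm:secant}, and put $N=\dim X$, $n=r+1$ and $V_d=H^0(X,L^d)$. We will use the following theorem of Sam, which lets us treat one degree at a time.

\begin{theorem}[\cite{Sa}]\label{thm:sam}
There is a constant $C$, depending only on $X$, $L$ and $r$, such that for all large $d$ the ideal of $\sigma_r(X,L^d)$ is generated in degree at most $C$.
\end{theorem}

Let $\rho\colon X^m\to X^m/\Sg_m$ be the quotient map. The bundle $L^{\boxtimes m}$ descends to an ample line bundle $H_m$, and $H^0(H_m^d)=\Sym^mV_d$. Let $\mathcal{I}_m$ be the ideal sheaf of $\rho(Z_{m,r})$ with its reduced structure. The computation in Lemma~\ref{lem:dictionary} shows that the ideal of $\sigma_r(X,L^d)$ in degree $m$ is $H^0(\mathcal{I}_m\otimes H_m^d)$. It also shows that the $n\times n$-minors of $\Omega(L_1,L_2)$ span the same space as the products $[u][v]$ with $u\in H^0(L_1)^n$ and $v\in H^0(L_2)^n$.

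The open sets $U^m$, with $U\subseteq X$ affine, cover $X^m$. For a set $T$ of $n$ indices, let $\mathfrak{a}_T$ be the ideal sheaf generated on $U^m$ by the determinants $[u]$ in the points indexed by $T$, where $u\in\mathcal{O}(U)^n$. The proof below shows that this does not depend on $U$. Put $\mathfrak{j}_m=\sum_T\mathfrak{a}_T^2$. These definitions also apply to $\mathbb{A}^N$ in place of $X$.

\begin{lemma}\label{lem:local}
The inclusion $\rho^{-1}\mathcal{I}_m\subseteq\mathfrak{j}_m$ holds on $X^m$ if and only if it holds on $(\mathbb{A}^N)^m$.
\end{lemma}

\begin{proof}
Let $y\in X^m$ have stabilizer $\Gamma$ and completed local ring $\widehat{\mathcal{O}}_y$. The completion of $\mathcal{I}_m$ at $\rho(y)$ consists of the $\Gamma$-invariant elements of the ideal of $Z_{m,r}$ in $\widehat{\mathcal{O}}_y$. By faithful flatness, the inclusion holds at $y$ if and only if these elements lie in $\mathfrak{j}_m\widehat{\mathcal{O}}_y$.

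Let $R$ be the product of the completed local rings of $X$ at the distinct points among $y_1,\dots,y_m$. The image of $\mathcal{O}(U)$ is dense in $R$, and ideals of $\widehat{\mathcal{O}}_y$ are closed. So $\mathfrak{a}_T\widehat{\mathcal{O}}_y$ is generated by the $[u]$ with $u\in R^n$. The ideal of $Z_{m,r}$ is an intersection of ideals of partial diagonals. After a choice of formal coordinates at each of the distinct points, the condition at $y$ therefore depends only on $N$ and on which of the $y_p$ coincide. Every pattern of coincidences occurs both in $X^m$ and in $(\mathbb{A}^N)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:secant}]
(a) By Theorem~\ref{thm:sam} it is enough to treat a fixed degree $m$. There are no equations for $m\leq r$, so let $m\geq n$. Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:dictionary}, with $x_i=0$ for $i>N$, give $\rho^{-1}\mathcal{I}_m\subseteq\mathfrak{j}_m$ on $(\mathbb{A}^N)^m$. By Lemma~\ref{lem:local} the same holds on $X^m$.

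Cover $X^m$ by finitely many sets $U^m$, where $U$ is the complement of a hyperplane section. Clearing denominators, we find $a_0$ such that each $\mathfrak{a}_T$ is generated everywhere by the $[u]$ with $u\in V_{a_0}^n$. Then $\mathfrak{j}_m$ is a quotient of a finite sum of line bundles, by a map whose components are products $[u][v]$. Apply Serre vanishing to the kernel of this map. For large $d$ it follows that every equation $F$ of degree $m$ of $\sigma_r(X,L^d)$ is a sum of terms
\[
[u][v]\,G\,G',\qquad u,v\in V_{a_0}^n,\quad G\in V_{d-2a_0}^{\otimes n},\quad G'\in V_d^{\otimes(m-n)}.
\]
Here $[u]$, $[v]$ and $G$ depend on the points in a set $T$, and $G'$ depends on the other points. Average each term first over $\Sg_T$ and then over $\Sg_m$. This shows that $F$ lies in the ideal of $\Sym V_d$ generated by the elements $[u][v]\,G$ with $G\in\Sym^nV_{d-2a_0}$.

Now let $d=a+b$ with $a$ and $b$ large. Since $H_n$ is ample, the multiplication map
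\[
H^0(H_n^{a-a_0})\otimes H^0(H_n^{b-a_0})\to H^0(H_n^{d-2a_0})
\]
is surjective. Symmetric powers are spanned by pure powers, so $G$ is a combination of products $g^{\otimes n}h^{\otimes n}$ with $g\in V_{a-a_0}$ and $h\in V_{b-a_0}$. Finally $[u][v]\,g^{\otimes n}h^{\otimes n}=[gu][hv]$ lies in the span of the minors of $\Omega(L^a,L^b)$.

(b) Regard the polynomial $f_n$ of Proposition~\ref{prop:fn} as a function on $(\mathbb{A}^N)^n$. It vanishes on $Z_{n,r}$, and restricting it to $(\mathbb{A}^5)^n$ shows that it is not in $\mathfrak{j}_n$. By Lemma~\ref{lem:local} we have $\rho^{-1}\mathcal{I}_n\not\subseteq\mathfrak{j}_n$ on $X^n$. For large $d$ the sheaf $\mathcal{I}_n\otimes H_n^d$ is globally generated. Hence some equation of degree $n$ of $\sigma_r(X,L^d)$ is not a section of $\mathfrak{j}_n\otimes(L^d)^{\boxtimes n}$. Every $n\times n$-minor of every $\Omega(L_1,L_2)$ is such a section, because $L_1$ and $L_2$ are trivial on an affine neighbourhood of any finite set.
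\end{proof}

\section{Open Problems}\label{section:open}

Theorem~\ref{thm:main} places the smallest $r$ with $I_r\neq J_r$ between $5$ and $9$. The Hilbert scheme of $r$ points in affine space is irreducible in every dimension when $r\leq7$ \cite{CEVV}, and so is $\B_r$. The induction in Section~\ref{section:generators} therefore gives the following conditional statement.

\begin{cor}
Let $5\leq r\leq7$. If $\Hilb^s(\mathbb{A}^{s-1})$ is reduced for $5\leq s\leq r$, then $I_r=J_r$, and Theorem~\ref{thm:secant}(a) holds for this $r$.
\end{cor}

We do not know a proof that these three Hilbert schemes are reduced. For $r=8$ the scheme $\B_8$ is reducible \cite{CEVV,Po}, so Theorem~\ref{thm:criterion} does not apply. One would have to show that $\Phi$ also sends the additional equations of the main component into $J_8$. Nevertheless, we expect that the polynomial $f$ is the first exception.

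\begin{conjecture}
We have $I_r=J_r$ if and only if $r\leq8$.
\end{conjecture}

One can also bound the number of variables instead of the size of the matrices. In geometric terms, the minors generate the ideal for all $r$ on curves and surfaces \cite{AP}, while in dimension at least four they give the wrong zero set for large $r$ \cite{BB}. On a smooth threefold every finite Gorenstein scheme is smoothable, so that obstruction is not available. The argument of Section~\ref{section:counterexample} does not rely on it. To obtain a failure on all smooth threefolds, it would be enough to find one symmetric polynomial in $n$ points of $k^3$ that vanishes on $Z_{n,n-1}$ and lies outside $\mathfrak{a}_n^2$. We do not know whether such a polynomial exists.

\end{document}
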